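\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Negative divisors in dimension at least $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nonsingular projective variety of dimension at least three, over any algebraically closed field, contains only finitely many prime divisors with ample conormal bundle, and we bound their number in terms of the Picard number alone. We also prove finiteness for normal divisors whose conormal bundles are uniformly big. It follows that, in every characteristic, a variety of general type of dimension at least three has only finitely many Fano, abelian and Calabi--Yau divisors. Each of these statements fails for surfaces in positive characteristic.
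\end{abstract}

\maketitle

\section{Introduction}

A projective surface may carry infinitely many curves of negative self-intersection. In positive characteristic the graphs of the powers of Frobenius show that the self-intersection can even decrease linearly with the degree (see \cite{BHK13} for a discussion). Over $\C$, the Miyaoka--Yau inequality controls the negativity of a smooth curve by its genus. Lu and Miyaoka \cite{LM95} used this to show that a surface of general type has only finitely many smooth rational and elliptic curves, which is a special case of the following prediction.

\begin{conjecture}[Lang's conjecture in codimension one, cf.~\cite{La86}]\label{lang}
A complex projective variety of general type contains only finitely many prime divisors that are not of general type.
\end{conjecture}

We work over an algebraically closed field of arbitrary characteristic. A nonsingular projective variety $X$ is of \emph{general type} if $K_X$ is big. For a prime divisor $D\subset X$ we put $K_D=(K_X+D)|_D$, and we call $-D|_D$ the \emph{conormal class} of $D$. The Picard number is denoted by $\rho$, and the numerical dimension of a nef class by $\nu$.

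In positive characteristic Conjecture~\ref{lang} fails in every dimension $n\geq 2$, and so does the theorem on smooth rational and elliptic curves (see Remark~\ref{sharp}). One may still hope for finiteness of those divisors that are farthest from general type.

\begin{problem}[Lu--Miyaoka finiteness]\label{problem}
Let $X$ be a nonsingular projective variety of general type and dimension at least $3$. Are there only finitely many Fano, abelian and Calabi--Yau divisors in $X$? More generally, are there only finitely many normal prime divisors with $-K_D$ pseudo-effective?
\end{problem}

For smooth divisors over $\C$, an affirmative answer was stated in \cite{LM97}, as an application of an inequality between Chern numbers. Rousseau and Taji report that the argument given there is incomplete, and they prove the following.

\begin{thm}[Finiteness for complex threefolds, cf.~\cite{RT23}]\label{RT}
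Let $X$ be a normal $\Q$-factorial complex projective threefold of general type with $K_X$ movable. There are only finitely many movable prime divisors $D$ with canonical singularities such that $-K_D$ is pseudo-effective and $(X,D)$ has only isolated log canonical singularities.
\end{thm}

The Chern class inequalities behind these results are not available in positive characteristic. We settle Problem~\ref{problem} in all dimensions and all characteristics, and we also treat minimal divisors and Mori fibre spaces:

\begin{thm}\label{main}
Let $X$ be a nonsingular projective variety of general type and dimension $n\geq 3$.

(i). There are only finitely many normal prime divisors $D$ with $-K_D$ pseudo-effective.

(ii). If $K_X$ is nef, there are only finitely many prime divisors $D$ with $K_D$ nef and $\nu(K_D)\leq n-3$.

(iii). There are only finitely many prime divisors $D$ admitting a surjective morphism $\pi:D\to Z$ to a projective variety such that $\dim Z\leq n-3$, $\rho(D)=\rho(Z)+1$ and $-K_D$ is $\pi$-nef.
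\end{thm}

In positive characteristic the bound $n-3$ is optimal in both (ii) and (iii).

By adjunction, almost all the divisors in (i) have big conormal class. It turns out that in dimension at least three the positivity of the conormal class is by itself enough to force finiteness, with no assumption on $K_X$. This is our general result.

\begin{thm}\label{general}
Let $X$ be a normal projective variety of dimension $n\geq 3$ and Picard number $\rho$.

(i). At most $(2\rho+2)^{2\rho}$ $\Q$-Cartier prime divisors in $X$ have a conormal class that is nef of numerical dimension at least $2$.

(ii). Assume that $X$ is nonsingular in codimension two. Fix an ample divisor $A$ and $\eps>0$. There are only finitely many normal $\Q$-Cartier prime divisors $D$ such that $(-D-\eps A)|_D$ is pseudo-effective.
\end{thm}

For the exceptional divisors of extremal contractions to points, finiteness is classical, because in dimension at least three two such divisors cannot meet. Their classes are controlled by the Hessian of the intersection form; see Cascini--Tasin \cite{CT18} and Bisi--Cascini--Tasin \cite{BCT25}. The divisors in Theorem~\ref{general} may meet, and they need not be contractible by a morphism to a projective variety. As in Wilson's work on Calabi--Yau threefolds \cite{Wi92,Wi21}, we study them through the index of the quadratic form that each one defines on the N\'eron--Severi space. The additional step is to pass from the divisors to a connected family of real classes satisfying the same inequalities.

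A K3 surface can contain infinitely many smooth rational curves. One consequence of Theorem~\ref{general} is that this has no counterpart in higher dimension.

\begin{cor}[Finiteness of Fano divisors]\label{fano}
Let $X$ be a nonsingular projective variety of dimension at least $3$ with $K_X$ nef. At most $(2\rho+2)^{2\rho}$ prime divisors $D\subset X$ have $-K_D$ nef and big. If $K_X$ is ample, the same bound holds for the prime divisors with $-K_D$ nef.
\end{cor}

In particular, the number of del Pezzo surfaces in a Calabi--Yau threefold is bounded in terms of its Picard number.

\section{Lorentzian forms and semi-algebraic sets}

Let $X$ be a normal projective variety of dimension $n\geq 3$ and let $A$ be very ample. On the real N\'eron--Severi space $N^1(X)$ we consider the forms
$$
(xyz):=x\cdot y\cdot z\cdot A^{n-3},\qquad Q_x(y,z):=(xyz).
$$
We write $xy$ for the linear form $z\mapsto (xyz)$, and we fix Euclidean norms $|\cdot|$ on $N^1(X)$ and on its dual. A symmetric bilinear form, possibly degenerate, will be called \emph{Lorentzian} if it has exactly one positive eigenvalue.

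\begin{thm}[{Hodge index theorem, cf.~\cite[Exp.~XIII]{SGA6}}]\label{hodge}
The form $Q_A$ is Lorentzian and non-degenerate. For every $\Q$-Cartier prime divisor $D$, the form $Q_D$ is Lorentzian.
\end{thm}

The second assertion is the index theorem on a resolution of the irreducible surface cut out on $D$ by $n-3$ general members of $|A|$.

Let $Q$ be Lorentzian and let $Q(v,v)>0$. Since $Q$ is negative semi-definite on $v^\perp$, we have
\begin{gather}
Q(v,y)^2\geq Q(v,v)\,Q(y,y),\label{RCS}\\
Q(y,y),\,Q(z,z)>0\ \text{ and }\ Q(v,y),\,Q(v,z)\geq 0\quad\Longrightarrow\quad Q(y,z)>0.\label{cone}
\end{gather}
If $Q(v,v)=1$, changing the sign of $Q$ on $v^\perp$ gives a seminorm:
\begin{equation}\label{seminorm}
\|y\|^2:=2Q(v,y)^2-Q(y,y),\qquad |Q(y,z)|\leq \|y\|\,\|z\|.
\end{equation}

We also need three facts from real algebraic geometry.

\begin{thm}[{cf.~\cite[Thm.~3]{Mi64}, \cite[Prop.~8.1.13 and \S 9.6]{BCR}}]\label{real}
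\

(i). A subset of $\R^m$ defined by polynomial inequalities $f_1\geq 0,\dots,f_k\geq 0$, with $\sum\deg f_j=d$, has at most $\frac12(2+d)(1+d)^{m-1}$ connected components.

(ii). If $p$ lies in the closure of a semi-algebraic set $T$, there is a real analytic arc $g$ with $g(0)=p$ and $g(r)\in T$ for small $r>0$.

(iii). A polynomial function on $\R^m$ has finitely many critical values.
\end{thm}

\section{Finiteness of negative divisors}

We begin with a numerical statement which contains the first part of Theorem~\ref{general}.

\begin{prop}\label{cube}
At most $(2\rho+2)^{2\rho}$ $\Q$-Cartier prime divisors $D\subset X$ satisfy $(D^3)>0$ and $(D^2A)<0$.
\end{prop}

\begin{proof}
Consider the set
$$
S=\bigl\{x\in N^1(X)\ \big|\ (x^3)=1\text{ and }(x^2y)^2\geq (xy^2)\text{ for all }y\in N^1(X)\bigr\}.
$$
By Theorem~\ref{hodge} and \eqref{RCS}, every $D$ as in the statement gives a point $D/(D^3)^{1/3}$ of $S$.

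Let $x,y\in S$ and put $p=(x^2y)$, $q=(xy^2)$. Then $p^2\geq q$ and $q^2\geq p$. If $p$ and $q$ are positive, this gives $p^4\geq p$ and $q^4\geq q$, so that $p,q\geq 1$. For fixed $x\in S$ we therefore have
$$
\{y\in S\mid (x^2y)>0,\ (xy^2)>0\}=\{y\in S\mid (x^2y)\geq 1,\ (xy^2)\geq 1\}.
$$
This subset of $S$ is open and closed, and it contains $x$. Hence it contains the connected component of $x$.

Suppose that two distinct divisors $D$ and $E$ as in the statement give points of the same component. Then $(D^2E)>0$ and $(DE^2)>0$. We also have $(DEA)\geq 0$, because $E|_D$ is effective. Thus \eqref{cone} applies to $Q=Q_D$ with $v=A$, $y=-D$ and $z=E$. It gives $-(D^2E)>0$, a contradiction.

It remains to count the components of $S$. In a basis of $N^1(X)$, the quadratic form $y\mapsto (x^2y)^2-(xy^2)$ has a matrix whose entries have degree at most $4$ in $x$. It is positive semi-definite if and only if, for each $1\leq k\leq\rho$, the sum of its principal $k\times k$ minors is non-negative. So $S$ is defined by inequalities of total degree $d\leq 6+2\rho(\rho+1)$. Since $2+d\leq(2\rho+2)^2$, the bound follows from Theorem~\ref{real}(i).
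\end{proof}

A conormal class that is big but not nef can have negative square, so the second part of Theorem~\ref{general} requires a different argument. We prepare for it with two lemmas.

\begin{lem}\label{nef}
Let $X$ be a normal projective threefold with isolated singularities. There is an integer $b>0$ such that $D+bA$ is nef for every normal $\Q$-Cartier prime divisor $D$.
\end{lem}

\begin{proof}
Choose $b$ so that $T_X\otimes\sO_X(bA)$ is globally generated. Let $D^\circ\subset D$ be the open set where both $X$ and $D$ are nonsingular. Its complement is finite. On $D^\circ$ the normal bundle is a quotient of $T_X$, so $\sO_{D^\circ}(D+bA)$ is globally generated. Take $m>0$ with $mD$ Cartier. As $D$ is normal, the sections of $\sO_D(m(D+bA))$ over $D^\circ$ extend to $D$. This line bundle thus has finite base locus, and so it is nef. On curves not contained in $D$ the assertion is clear.
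\end{proof}

\begin{lem}\label{angles}
Let $Q$ be a symmetric bilinear form on a finite-dimensional normed real vector space. Let $v_1,v_2,\dots$ be an infinite sequence of non-zero vectors with $Q(v_i,v_j)\geq 0$ for $i\neq j$. Then $\liminf Q(v_i,v_i)/|v_i|^2\geq 0$.
\end{lem}

\begin{proof}
If $v$ is a limit point of the sequence $v_i/|v_i|$, then $Q(v,v)$ is a limit of numbers $Q(v_i,v_j)/(|v_i||v_j|)$ with $i\neq j$.
\end{proof}

With these lemmas, an infinite family of divisors as in Theorem~\ref{general}(ii) will produce a sequence of the kind that the next proposition rules out.

\begin{prop}\label{proposition}
Let $C,\eps>0$, and let $\alpha\in N^1(X)$ be a class such that the linear form $\alpha^2$ is zero. There is no sequence $x_i\in N^1(X)$ for which $N_i:=(x_iA^2)$ and $e_i:=(\alpha x_iA)$ both tend to $+\infty$, and

(a). $x_i/N_i\to\alpha$, and each $Q_{x_i}$ is Lorentzian;

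(b). $|x_i^2|\leq CN_i$ and $|(x_i^3)|\leq CN_i$;

(c). $-(\alpha x_i^2)\geq\eps e_i$.
\end{prop}

\begin{proof}
Suppose that such a sequence exists. Our first step is to replace it by an arc. Let $T$ be the semi-algebraic set of triples $(\beta,\delta,\theta)\in N^1(X)\times\R_{>0}^2$ such that $(\beta A^2)=1$, the form $Q_\beta$ is Lorentzian, and
\begin{equation}\label{arc}
\begin{gathered}
|\beta^2|\leq C\delta,\qquad |(\beta^3)|\leq C\delta^2,\\
\delta=\theta\,(\alpha\beta A),\qquad -(\alpha\beta^2)\geq\eps\,\delta\,(\alpha\beta A).
\end{gathered}
\end{equation}
For large $i$ the points $(x_i/N_i,1/N_i,1/e_i)$ lie in $T$, and they converge to $(\alpha,0,0)$. Theorem~\ref{real}(ii) gives an analytic arc in $T$ issuing from this point, with parameter $r$. Along the arc $\beta\neq\alpha$, because $(\alpha\beta A)>0$. Let $m$ be the order of vanishing of $\beta-\alpha$ and put $s=r^m$. Then $\beta,\delta,\theta$ are convergent power series in $s^{1/m}$, and
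$$
\beta(s)=\alpha+s\tau+o(s),\qquad \tau\neq 0.
$$
We have $(\tau A^2)=0$, so by Theorem~\ref{hodge} the linear form $\omega:=-\tau^2/2$ satisfies $\omega(A)>0$.

All estimates below are for $s\to0^+$. Consider the identity of linear forms
$$
2\beta(s)\beta(t)=\beta(s)^2+\beta(t)^2-\bigl(\beta(s)-\beta(t)\bigr)^2 .
$$
For $t=0$ it gives $(\alpha\beta A)=O(\delta)+O(s^2)$. Since $\delta=\theta\,(\alpha\beta A)$ and $\theta\to0$, we deduce that
\begin{equation}\label{small}
\delta(s)=o(s^2).
\end{equation}
The same identity now shows that, for each fixed $\lambda\geq 0$,
\begin{equation}\label{product}
\beta(s)\beta(\lambda s)/s^2\longrightarrow(1-\lambda)^2\,\omega .
\end{equation}

The linear form $\gamma(s):=-\beta(s)^2/\delta(s)$ is bounded by \eqref{arc}, so it too is a convergent power series in $s^{1/m}$. Let $\phi(s,t)$ be its value on $\beta(t)$. Thus $\phi$ is a convergent power series in $s^{1/m}$ and $t^{1/m}$, and
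\begin{equation}\label{phi}
\bigl(\beta(s)^2\beta(t)\bigr)=-\delta(s)\,\phi(s,t).
\end{equation}

\begin{claim}\label{claim}
There is $c>0$ such that $\phi(s,\lambda s)/s^2\to c\,(1-\lambda)^2$ for every $\lambda\geq 0$.
\end{claim}

We grant the claim and finish the proof. It implies that the homogeneous parts of $\phi$ of degree less than $2$ in $(s,t)$ vanish, and that the part of degree $2$ is $c(s-t)^2$. Therefore
$$
\partial_t\phi(s,s)=o(s),\qquad \partial_s\partial_t\phi(s,s)=-2c+o(1).
$$
Since $\delta$ is a power of $s$ times an invertible series, we have $\delta'=O(\delta/s)$. Applying $\partial_s\partial_t$ to \eqref{phi} and setting $t=s$, we get
$$
Q_\beta(\beta',\beta')=\bigl(c+o(1)\bigr)\,\delta .
$$
On the other hand, $(\beta^2A)$ is a power series in $s^{1/m}$ which is $O(\delta)$, so its derivative $2Q_\beta(A,\beta')$ is $O(\delta/s)$. Recall that $Q_\beta$ is Lorentzian and that $Q_\beta(A,A)=1$. By \eqref{RCS} and \eqref{small},
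$$
Q_\beta(\beta',\beta')\leq Q_\beta(A,\beta')^2=O(\delta^2/s^2)=o(\delta).
$$
These two estimates contradict each other.
\end{proof}

We still have to establish the claim.

\begin{proof}[Proof of Claim~\ref{claim}]
Let $\|\cdot\|_s$ be the seminorm \eqref{seminorm} attached to $Q_{\beta(s)}$ and $v=A$:
$$
\|y\|_s^2=2\bigl(\beta(s)yA\bigr)^2-\bigl(\beta(s)y^2\bigr).
$$
By \eqref{arc} we have $\|\beta(s)\|_s=O(\delta(s))$. Hence there is a constant $C'$, independent of $s$, with
\begin{equation}\label{dual}
|\gamma(s)(y)|\leq C'\|y\|_s\qquad\text{for all }y\in N^1(X).
\end{equation}
We will approximate $\beta(\lambda s)/s^2$, in this seminorm, by a class that does not depend on $s$.

As $\alpha^2=0$, formula \eqref{product} gives $\|\alpha\|_s=O(s^2)$. So $\phi(s,0)=O(s^2)$ by \eqref{dual}, and \eqref{small} and \eqref{phi} yield
\begin{equation}\label{null}
\bigl(\alpha\beta(s)^2\bigr)=o(s^4).
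\end{equation}
Choose a complement $U$ to the kernel of $Q_\alpha$ in $N^1(X)$, and let $u(s)$ be the component of $\beta(s)$ in $U$. The map $u\mapsto\alpha u$ is injective on $U$, and $\alpha u(s)/s^2\to\omega$ by \eqref{product}. So $u(s)/s^2$ converges to a class $w$ with $\alpha w=\omega$. Since $(\alpha u(s)^2)=(\alpha\beta(s)^2)$, it follows from \eqref{null} that
\begin{equation}\label{w}
\omega(w)=(\alpha w^2)=0 .
\end{equation}

Fix $\lambda\geq0$ and put $t=\lambda s$. We next check that
\begin{equation}\label{square}
\bigl(\beta(s)\beta(t)^2\bigr)=o(s^4).
\end{equation}
For $\lambda=0$ the left hand side is zero. For $\lambda>0$, let $\mu$ be the larger of $|\phi(s,t)|$ and $|\phi(t,s)|$. By \eqref{product}, \eqref{phi} and \eqref{small},
$$
\|\beta(t)\|_s^2=O(s^4)+\delta(t)\,\phi(t,s)\leq O(s^4)+o(s^2)\,\mu ,
$$
and the same bound holds for $\|\beta(s)\|_t^2$. Then \eqref{dual} gives $\mu^2\leq O(s^4)+o(s^2)\mu$, so that $\mu=O(s^2)$. The left hand side of \eqref{square} equals $-\delta(t)\phi(t,s)$, and is therefore $o(s^4)$.

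Now set $\ell=(1-\lambda)^2$ and $y=\beta(t)/s^2-\ell w$. Using \eqref{product}, \eqref{w}, \eqref{square} and $\beta(s)\to\alpha$, we find
\begin{align*}
\bigl(\beta(s)yA\bigr)&\longrightarrow \ell\,\omega(A)-\ell\,(\alpha wA)=0,\\
\bigl(\beta(s)y^2\bigr)&\longrightarrow -2\ell^2\,\omega(w)+\ell^2(\alpha w^2)=0 .
\end{align*}
Thus $\|y\|_s\to0$, and \eqref{dual} shows that $\phi(s,\lambda s)/s^2\to c\,\ell$, where $c:=\gamma(0)(w)$ does not depend on $\lambda$. Finally, the case $\lambda=0$ and the last inequality in \eqref{arc} give
$$
c=\lim_{s\to 0}\phi(s,0)/s^2\geq\eps\lim_{s\to0}\bigl(\alpha\beta(s)A\bigr)/s^2=\eps\,\omega(A)>0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $-D|_D$ is nef with $\nu(-D|_D)\geq2$, then $(D^3)>0$ and $(D^2A)<0$. So (i) follows from Proposition~\ref{cube}.

For (ii), suppose that $D_1,D_2,\dots$ are distinct divisors as in the statement. After rescaling $A$ and decreasing $\eps$, we may assume that $A$ is very ample, that $\eps$ is rational, and that each $(-D_i-\eps A)|_{D_i}$ is $\Q$-linearly equivalent to an effective divisor. We may also extend the ground field to an uncountable one. By the theorems of Bertini and Seidenberg, all the hypotheses then pass to a very general complete intersection threefold, on which the $D_i$ cut out distinct normal prime divisors. So we assume that $n=3$.

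We verify the conditions of Proposition~\ref{proposition} for $x_i=D_i$. Our hypothesis gives
\begin{equation}\label{hyp}
-(HD_i^2)\geq\eps\,(HD_iA)\qquad\text{for every nef class }H .
\end{equation}
By Lemma~\ref{nef} the class $P_i=D_i+bA$ is nef. From \eqref{hyp} with $H=A$, and then from \eqref{RCS}, we get
$$
0\leq(P_iD_iA)\leq bN_i,\qquad 0\leq(P_i^2D_i)\leq b^2N_i .
$$
On the closed cone of curves the norm is bounded by a constant times the $A$-degree. Hence the curve classes $P_iD_i$ and $AD_i$ have norm $O(N_i)$. Substituting $D_i=P_i-bA$, we obtain condition (b). As $Q_A$ is non-degenerate, we also have $|D_i|=O(N_i)$.

We have $Q_A(D_i,D_i)\leq-\eps N_i$, while $Q_A(D_i,D_j)\geq0$ for $i\neq j$. So Lemma~\ref{angles} forces $N_i\to\infty$. After passing to a subsequence, $D_i/N_i$ converges to a class $\alpha$ with $(\alpha A^2)=1$. This class is nef, being the limit of $P_i/N_i$, and $\alpha^2=0$ by (b). Condition (a) now holds by Theorem~\ref{hodge}, and condition (c) is \eqref{hyp} with $H=\alpha$.

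It remains to show that the non-negative numbers $e_i=(\alpha D_iA)$ tend to infinity. If $e_i=0$, then $D_i$ lies in the orthogonal $\alpha^\perp$ of $\alpha$ for $Q_A$, and it has non-zero image in $\alpha^\perp/\R\alpha$. On this quotient $Q_A$ is negative definite. By Lemma~\ref{angles}, this can happen for only finitely many $i$.

For the other indices, the image $u_i$ of $D_i$ in $N^1(X)/\ker Q_\alpha$ is non-zero. The class $\alpha D_i$ lies in the closed cone of curves and has degree $e_i$, so $|u_i|=O(e_i)$. Moreover $Q_\alpha(u_i,u_i)\leq-\eps e_i$, while $Q_\alpha(u_i,u_j)\geq0$ for $i\neq j$ because $\alpha$ is nef. Lemma~\ref{angles} gives $e_i\to\infty$, and we have contradicted Proposition~\ref{proposition}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fano}]
In both cases $-D|_D=K_X|_D-K_D$ is nef and big. Since $\dim D\geq2$, Theorem~\ref{general}(i) applies.
\end{proof}

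\begin{rem}
The condition $\nu\geq2$ in Theorem~\ref{general}(i) cannot be weakened, as one sees on the product of a surface having infinitely many negative curves with any other variety.

Nor can the bound be made linear in $\rho$. Blow up $r$ general points of $\PP^3$, and then the strict transforms of the lines joining them, so that $\rho=1+r+\binom r2$. On the strict transform of the plane through three of the points, the conormal class is that of the conics through these three points. This class is nef and big, and there are $\binom r3$ such planes.
\end{rem}

\section{Divisors on varieties of general type}

We can now prove our main theorem. The use of the Hessian in part (iii) follows the approach to extremal contractions in \cite{Wi92,CT18,BCT25}.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $K_X\sim_\Q\eps A+G$, with $\eps>0$ rational and $G$ effective. It is enough to consider prime divisors $D$ that are not components of $G$.

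(i). By adjunction $(-D-\eps A)|_D\sim_\Q-K_D+G|_D$, which is pseudo-effective. So Theorem~\ref{general}(ii) applies.

(ii). The class $L=K_X+D$ is nef, since both $K_X$ and $L|_D$ are. As $\nu(L|_D)\leq n-3$, we have $L^{n-2}\cdot D\cdot y=0$ for every ample class $y$, and hence for every $y\in N^1(X)$. Consider the polynomial function
$$
F(x)=\frac{x^n}{n}-\frac{x^{n-1}\cdot K_X}{n-1}
$$
on $N^1(X)$. Its differential at $x$ is $y\mapsto x^{n-2}\cdot(x-K_X)\cdot y$. Thus $L$ is a critical point of $F$, and the critical value is $-L^n/(n(n-1))$. By Theorem~\ref{real}(iii), $L^n$ is bounded independently of $D$. Since $L$ is nef and $L-\eps A\sim_\Q G+D$ is effective,
$$
L^n\geq L\cdot(\eps A)^{n-1}\geq\eps^{n-1}D\cdot A^{n-1}.
$$
So the divisors $D$ have bounded degree, and they lie in finitely many numerical classes. Each class contains only one of them: if $D\equiv D'$ with $D'\neq D$ prime, then $K_D\equiv(\eps A+G+D')|_D$ would be big.

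(iii). Let $h(x)$ be the determinant, in a fixed basis of $N^1(X)$, of the bilinear form $(y,z)\mapsto x^{n-2}\cdot y\cdot z$. This is a homogeneous polynomial of degree $(n-2)\rho(X)$, and $h(A)\neq0$ by Theorem~\ref{hodge}.

The curves contracted by $\pi$ span a single ray $R_D$, and they cover $D$. Choosing one that is not contained in the support of $G$, we see that $K_X\cdot R_D>0$. As $K_D\cdot R_D\leq0$, it follows that $D\cdot R_D<0$. Every other prime divisor is non-negative on $R_D$. So distinct divisors $D$ give distinct hyperplanes $R_D^\perp\subset N^1(X)$.

If $x\in R_D^\perp$, then $x|_D$ is the pull back of a class on $Z$. Since $\dim Z\leq n-3$, we get $x^{n-2}\cdot D\cdot y=0$ for all $y$, and thus $h(x)=0$. Each $D$ therefore gives a linear factor of $h$, and there are at most $(n-2)\rho(X)$ of these.
\end{proof}

\begin{rem}[Sharpness in positive characteristic]\label{sharp}
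Let $p\geq5$ and let $B$ be the genus two curve $y^2=x^6+1$ over $\overline{\mathbb F}_p$. It has involutions $\iota_0:y\mapsto-y$ and $\iota_1:x\mapsto-x$, and $B/\iota_g$ has genus $g$. Let $S_g$ be the minimal resolution of the quotient of $B\times B$ by the diagonal action of $\iota_g$. The quotient has only nodes and its canonical class is ample, so $K_{S_g}$ is nef and big. The graphs of the powers of Frobenius are invariant under the diagonal action. They descend to infinitely many sections $\Gamma_k$ of the first projection $S_g\to B/\iota_g$.

So Theorem~\ref{main}(i) fails for surfaces, and hence so does Theorem~\ref{general}(ii). The divisors $\Gamma_k\times B^{n-2}$ in $S_g\times B^{n-2}$ show that Conjecture~\ref{lang} fails in characteristic $p$. They also show that $n-3$ cannot be replaced by $n-2$, either in Theorem~\ref{main}(ii) (take $g=1$) or in Theorem~\ref{main}(iii) (take $g=0$).
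\end{rem}

\begin{rem}
The proof of Theorem~\ref{main}(i) works for any $\Q$-factorial normal projective variety with big canonical class that is nonsingular in codimension two. It therefore removes from Theorem~\ref{RT} both movability assumptions, and it asks only that $D$ be normal.

Over $\C$, Theorem~\ref{main} for smooth divisors is contained in Conjecture~\ref{lang}. What lies outside the scope of that conjecture is the case of positive characteristic, together with Theorem~\ref{general} and Corollary~\ref{fano} over every field. We do not know whether Theorem~\ref{general}(ii) remains true when the conormal classes are only assumed to be big.
\end{rem}

\end{document}
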